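# Final state and localization length of plane-wave vibrations in a disordered zig-zag chain

Claude

*Autonomous unpublished manuscript*

**Abstract.** The scattering of long plane waves in a zig-zag chain with random force constants is analysed rigorously, for bounded disorder of any fixed strength. A wave of frequency $\omega$ and of either polarization is shown to end up almost entirely in the two flexural waves of the same frequency. The weight left in longitudinal waves is at most $\omega^{1/2-\delta}$ for any $\delta>0$, and the exponent $1/2$ cannot be improved. The three positive Lyapunov exponents vary as $\omega^{1/2}$, $\omega$ and $\omega^{3/2}$, with explicit coefficients. Hybridization thus changes the localization length from the $\omega^{-2}$ of a straight chain to $\omega^{-3/2}$.

## 1. Introduction

A plane wave in a disordered solid is not a normal mode, and it spreads with time over other wavevectors and polarizations. Taraskin and Elliott [1] described the outcome by the time-averaged weights of the plane waves in the final state. They computed these weights for a model of vitreous silica and for a zig-zag chain, and found that longitudinal ($l$) and transverse ($t$) waves of nearly equal frequency hybridize. The evidence was numerical and the explanation qualitative. The long-wavelength behaviour of the channel weights was left undetermined.

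Several lines of work bear on this problem.

(i) In three dimensions, mode counting and radiative transfer predict equipartition between the polarizations [2,3]. Rigorous kinetic and diffusive limits are available for weakly disordered scalar models [4,5].

(ii) In a straight chain with one polarization, the localization length grows as $\omega^{-2}$ [6].

(iii) In thin beams, the Born approximation shows that scattering into flexural waves dominates. The rates per unit length are proportional to $\omega$ for $\{t\to t\}$ and to $\omega^{3/2}$ for $\{l\to t\}$ [7,8]. Localization and wave conversion in trusses have also been studied in structural dynamics [9].

(iv) Closest to the present work, Xie, Kravtsov and Müller [10] solved the Fokker-Planck equation of a weakly disordered ladder with a fast and a slow channel. They found that the slow channel pulls down the localization length of the fast one. Rigorous weak-disorder expansions for strips are also known [11], but they exclude band edges.

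These results do not cover the zig-zag chain at fixed disorder and $\omega\to0$. The flexural waves localize long before a longitudinal wave is converted, so kinetic theory does not apply. The longitudinal wavelength is comparable with the flexural localization length, so the phases cannot all be averaged in the usual way. Moreover, the smallest Lyapunov exponent is of the same order as the terms normally neglected in the next one.

Two questions are answered here. How is the final state shared between the channels? Over what length are the hybridized vibrations localized?

Our approach has three steps. First, the chain is rewritten exactly as a discrete beam, and its evanescent waves are eliminated. Then the polarization of the eigenmodes is measured with a fictitious absorption in the flexural channel, a device familiar from the theory of dwell times. Finally, the Lyapunov exponents are found by the oscillatory-sum method of Pastur and Figotin [12], arranged so that the unknown higher-order terms cancel.

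## 2. Formalism

Consider $N$ atoms of unit mass, with $N$ even and periodic boundary conditions. Atom $n$ has equilibrium position $(n,y_n)$, where $y_n=(-1)^n\beta$ and $\beta>0$, and displacement $(u_n,v_n)$. An unstressed spring $\kappa^{(1)}_n$ joins atoms $n$ and $n+1$, and an unstressed spring $\kappa^{(2)}_n$ joins atoms $n-1$ and $n+1$. This is the symmetric chain of Ref. [1] with force-constant disorder.

We assume that the spring constants are independent, identically distributed within each family, and confined to a compact subinterval of $(0,\infty)$. Their contrast is arbitrary. The folded Gaussian distribution of Ref. [1] has to be truncated to meet this assumption.

With $\theta_n=(u_{n+1}-u_n)/2y_n$, the harmonic energy is

$$V=\frac12\sum_n\left[\frac{(\theta_n-\theta_{n-1})^2}{J_n}+\frac{(\theta_n-v_{n+1}+v_n)^2}{J'_n}\right],\qquad J_n=\frac1{4\beta^2\kappa^{(2)}_n},\quad J'_n=\frac{1+4\beta^2}{4\beta^2\kappa^{(1)}_n}. \tag{1}$$

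Let $J$ and $J'$ be the mean compliances. Write $J_n=J(1+\xi_n)$, and assume that $\sigma^2=\mathbb E\,\xi_n^2>0$. The small parameter is

$$\varepsilon=J^{1/4}\omega^{1/2}.$$

To leading order, the flexural and longitudinal wavevectors at frequency $\omega$ are $\varepsilon$ and $\beta\varepsilon^2$.

The initial excitation is a standing wave $\mathbf w=(2/N)^{1/2}\hat{\mathbf n}\cos(kn+\phi_0)$, polarized along the chain ($l$) or across it ($t$). We define its frequency by $k=\beta\varepsilon^2$ or $k=\varepsilon$, respectively.

Let $\mathbf e^j=(u^j,v^j)$ be real orthonormal eigenmodes of the dynamical matrix $H$, with frequencies $\omega_j$. Choose them so that $\mathbf w$ overlaps at most one mode in each eigenspace. Following Ref. [1], the final state is described by

$$\rho(k',\hat{\mathbf n}'|\mathbf w)=\sum_j\alpha_j^2\,\big|\langle \mathbf e^j,N^{-1/2}\hat{\mathbf n}'e^{ik'n}\rangle\big|^2,\qquad \alpha_j=\langle\mathbf e^j,\mathbf w\rangle . \tag{2}$$

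This is the infinite-time average of the weight of a plane wave, normalized to unit sum.

Fix $0<\delta\le1/10$, and consider the frequency range

$$N^{-2/3+\delta}\le\omega\le N^{-\delta}. \tag{3}$$

**Result 1 (eigenmodes).** *With probability $1-O(N^{-p})$ for every $p$, all eigenmodes in the range (3) satisfy*

$$\|u^j\|^2\le\omega_j^{1/2-\delta}. \tag{4}$$

**Result 2 (final state).** *With probability $1-O(N^{-p})$ for every $p$, all initial waves of either polarization in the range (3) satisfy, for $0<\vartheta\le1$,*

$$\sum_{k'}\rho(k',l|\mathbf w)\le\omega^{1/2-\delta},\qquad \sum_{||k'|-\varepsilon|>\vartheta\varepsilon}\rho(k',t|\mathbf w)\le\frac{\omega^{1/2-\delta}}{\vartheta^2}. \tag{5}$$

*Conversely, in every sample the first sum, averaged over the longitudinal sine and cosine waves with frequencies in $[\omega/2,\omega]$, is at least a positive constant times $\omega^{1/2}$.*

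**Result 3 (localization).** *As $\omega\to0$, the positive Lyapunov exponents per atom of the infinite chain are*

$$\lambda_1=\varepsilon+O(\varepsilon^2),\qquad \lambda_2=\frac{\sigma^2\varepsilon^2}{32}\big[1+O(\varepsilon^{1/7})\big],\qquad \lambda_3=\frac{\sigma^2\beta\varepsilon^3}{8}\big[1+O(\varepsilon^{1/7})\big]. \tag{6}$$

The lower limit in Eq. (3) thus requires the chain to be slightly longer than the localization length $1/\lambda_3$.

In the proofs, $\varepsilon$ is sufficiently small. The constants $C$ and $c_0>0$, and those implied by $O$ and $\lesssim$, are independent of $\varepsilon$ and $N$. We put $\zeta=\varepsilon^{1/2-\eta}$, with $\eta=\delta/20$ in Sec. 4 and $\eta=1/100$ in Sec. 6. An event has *overwhelming probability* if it fails with probability $O(\varepsilon^p)$ for every $p$. The symbol $\mathbb E_n$ denotes the expectation conditioned on the steps before step $n$.

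## 3. Transfer matrices

### 3.1. The chain as a beam

Introduce the bending moment, shear force and axial force,

$$M_n=\frac{\theta_n-\theta_{n-1}}{J_n},\qquad Q_n=\frac{\theta_n-v_{n+1}+v_n}{J'_n},\qquad F_n=\frac{M_n-M_{n+1}+Q_n}{2y_n}.$$

The equations of motion are $\omega^2v_n=Q_n-Q_{n-1}$ and $\omega^2u_n=F_{n-1}-F_n$. With $\nu=(\beta\varepsilon)^{1/2}$, define

$$x(n)=\left(v_n,\ \frac{\theta_{n-1}}{\varepsilon},\ \frac{J(M_n-y_nF_{n-1})}{\varepsilon^2},\ \frac{JQ_{n-1}}{\varepsilon^3},\ \frac{(-1)^n(u_n+y_n\theta_{n-1})}{\nu},\ \frac{Jy_nF_{n-1}}{\nu\varepsilon^2}\right).$$

Write $x^T=(x_1,\dots,x_4)$ and $x^L=(x_5,x_6)$, and note that

$$u_n=(-1)^n\nu\,(x_5-\nu x_2). \tag{7}$$

Substitution gives $x(n+1)=T_nx(n)$, where $T_n$ consists of the following operations, performed line by line:

$$\begin{aligned}
&(x_2,x_5)\to(x_2,x_5)+\varepsilon(1+\xi_n)(x_3+\nu x_6)\,(1,\nu),\\
&(x_3,x_6)\to(x_3,x_6)+\varepsilon\nu^2(x_5-\nu x_2)\,(\nu,-1),\qquad x_4\to x_4+\varepsilon x_1,\\
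&x_1\to x_1+\varepsilon x_2-\varepsilon^3(J'_n/J)\,x_4,\qquad x_3\to x_3+\varepsilon x_4,\qquad x^L\to-x^L .
\end{aligned} \tag{8}$$

The matrices $T_n$ are independent and identically distributed. Each line preserves the symplectic form $\Omega=x_2\wedge x_3+x_4\wedge x_1+x_5\wedge x_6$.

The mean matrix $\overline T$ has off-diagonal blocks of size $O(\varepsilon^{3/2})$. Its diagonal blocks are close to $+1$ and $-1$, so a symplectic conjugation $1+O(\varepsilon^{3/2})$ decouples them, changing them by $O(\varepsilon^3)$. The first block is $1+\varepsilon P+O(\varepsilon^2)$, where the cyclic shift $P$ has simple eigenvalues $\pm1,\pm i$. The second is minus a rotation by $\beta\varepsilon^2$, up to $O(\varepsilon^3)$.

A further block-diagonal conjugation $1+O(\varepsilon)$ therefore yields normal coordinates $(x_+,x_-,a)$, with $a=(a_t,a_l)\in\mathbb C^2$. Their leading forms are

$$x_\pm\simeq\tfrac12(x_1\pm x_2+x_3\pm x_4),\qquad a_t\simeq\frac{x_3-x_1+i(x_2-x_4)}{\sqrt2},\qquad a_l\simeq x_6+ix_5 .$$

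In these coordinates $\Omega(x,x')=x_+x'_--x_-x'_++\operatorname{Im}(a'^\dagger a)$. The matrix $\overline T$ multiplies $x_\pm$ by $e^{\pm k_e}$ and $a$ by

$$\Lambda=\operatorname{diag}(e^{ik_t},-e^{ik_l}),\qquad k_e,\,k_t=\varepsilon+O(\varepsilon^2),\qquad k_l=\beta\varepsilon^2+O(\varepsilon^3).$$

The fluctuation $\xi_n$ acts before $\overline T$ as the shear $x\to x+\xi_n\Omega(f,x)f$, with $f=\varepsilon^{1/2}(0,1,0,0,\nu,0)$. In normal coordinates $f_\pm=O(\varepsilon^{1/2})$. By adjusting the phases of $a_t$ and $a_l$, we make the $a$-component of $f$ equal to $ic$, where $c=(c_t,c_l)$ is real and

$$c_t^2=\tfrac12\varepsilon\,[1+O(\varepsilon)],\qquad c_l^2=\beta\varepsilon^2[1+O(\varepsilon)].$$

Two rates will occur throughout:

$$\gamma=\frac{\sigma^2c_t^4}{8}=\frac{\sigma^2\varepsilon^2}{32}[1+O(\varepsilon)],\qquad g=\frac{\sigma^2c_t^2c_l^2}{4}=\frac{\sigma^2\beta\varepsilon^3}{8}[1+O(\varepsilon)]. \tag{9}$$

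The fluctuation of $J'_n$ is a second, independent, centred shear, along a vector of size $O(\varepsilon^{3/2})$.

### 3.2. Elimination of the evanescent waves

By Eq. (8), any product of $2\lceil1/\varepsilon\rceil$ transfer matrices equals $\operatorname{diag}(\Pi,1)+O(\varepsilon^{1/2})$. Here $\Pi=\prod(1+\varepsilon P_n)$, and $P_n$ is the cyclic shift with one entry replaced by $1+\xi_n\ge c_0$. All entries of $\Pi-1$ lie between $c_0$ and $C$.

Such a product therefore preserves the cone

$$x_1,\dots,x_4\ge0,\qquad |x_5|+|x_6|\le x_1+\dots+x_4,$$

and multiplies $x_1+\dots+x_4$ by at least $1+c_0$. In every sample, a solution started in this cone satisfies $x_+\ge c_0|x|$ at all later sites. It also grows by a factor of at least $c_0e^{c_0\varepsilon n}$ over any $n$ steps.

Normalize such a solution at each site to $E=(1,z_-,z)$, which is bounded. For any vector $x$, define the reduced amplitude $\pi(x)=a-x_+z$. The map $\pi$ identifies $E^\perp/E$ with $\mathbb C^2$, where $\perp$ refers to $\Omega$.

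Take $x\in E^\perp$ with $x_+=0$, apply the shear, and subtract the multiple of the new $E$ which restores $x_+=0$. The result is

$$x+\hat\xi\,\Omega(f,x)\,(f-f_+E),\qquad \hat\xi=\frac{\xi}{1+\xi f_+\Omega(f,E)} .$$

Since $\Omega(f,x)=\Omega(f-f_+E,x)$, the reduced amplitude, again denoted by $a$, obeys

$$a\to\Lambda\big[a+i\hat\xi\,\hat c\,\operatorname{Re}(\hat c^\dagger a)\big],\qquad \hat c=c+if_+z . \tag{10}$$

The second shear is reduced in the same way. It contributes a symplectic factor $1+O(\varepsilon^3)$ with conditional mean $1+O(\varepsilon^6)$. This factor is covered by the error terms below and is not displayed.

The shear adds $\hat\xi\,\Omega(f,E)(f-f_+E)$ to $E$. The mean step then contracts each of $z_-,z_t,z_l$ by at least $e^{-k_e}$. Also $\mathbb E_n\hat\xi=O(\varepsilon)$. Summing this recursion and using Burkholder's inequality gives, for the suprema over sites of the $L^p$ norms,

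$$\|z_-\|_p+\|z_t\|_p\lesssim\varepsilon^{1/2},\qquad \|z_l\|_p\lesssim\varepsilon+\varepsilon^{1/2}\|z_l\|_p .$$

These bounds hold for the initial vector $E=(1,0,0)$, which lies in the cone. They also hold for any stationary distribution of such solutions. Thus, with overwhelming probability, $|z_-|+|z_t|\le\zeta$ and $|z_l|\le\varepsilon^{1/2}\zeta$. On this event,

$$\hat c_{t,l}=c_{t,l}[1+O(\zeta)],\qquad \mathbb E_n\hat\xi=m+O(\zeta\varepsilon),\qquad \mathbb E_n\hat\xi^2=\sigma^2+O(\varepsilon), \tag{11}$$

where $m=\sigma^2f_+f_-=O(\varepsilon)$ is a real constant. In Sec. 4, all processes are stopped if the bounds on $z$ fail.

## 4. Polarization of the eigenmodes

### 4.1. Reflection matrix with absorption

Complexify Eq. (10) by treating $a$ and its conjugate, now written $a^\#$, as independent. The step conserves the flux $|a|^2-|a^\#|^2$ and the bilinear form $a\cdot a'^\#-a^\#\cdot a'$. It maps a plane $a^\#=Ra$, with

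$$R=\begin{pmatrix}s&b\\ b&r\end{pmatrix},\qquad\|R\|\le1,$$

to another such plane. On this plane the shear acts as $a\to(1+\tfrac i2\hat\xi\,\hat c\,d^{\,\mathsf T})a$, where $d=\overline{\hat c}+R\hat c$. Hence

$$R\to\overline\Lambda\,(R+\tau\,dd^{\,\mathsf T})\,\overline\Lambda,\qquad \tau=-\frac{i\hat\xi/2}{1+i\hat\xi\,d^{\,\mathsf T}\hat c/2}. \tag{12}$$

The rotation multiplies $s$, $b$ and $r$ by $e^{-2ik_t}$, $-e^{-i(k_t+k_l)}$ and $e^{-2ik_l}$, respectively. From Eq. (11),

$$\begin{aligned}
&\mathbb E_n\tau=-\tfrac i2m-\tfrac14\sigma^2c_t^2(1+s)+O(\zeta\varepsilon),\qquad \mathbb E_n|\tau|^2=\tfrac14\sigma^2+O(\varepsilon),\\
&d_t=c_t(1+s)+O(\zeta\varepsilon^{1/2}),\qquad d_l=c_l(1+r)+c_tb+O\big(\zeta(\varepsilon+\varepsilon^{1/2}|b|)\big).
\end{aligned} \tag{13}$$

After every second step we insert the fictitious absorption

$$a_t\to e^{\mu}a_t,\qquad a_t^\#\to e^{-\mu}a_t^\#,\qquad \mu=\varepsilon^{3-\delta}.$$

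It preserves the bilinear form and increases the flux by at least $\mu(|a_t|^2+|a_t^\#|^2)$. It multiplies $s$ by $e^{-2\mu}$ and $b$ by $e^{-\mu}$.

Let $\ell=\lceil1/g\rceil$, and start from $s=b=0$ and $r=r_0\in\{0,\tfrac12\}$. We shall show that, with overwhelming probability,

$$r_n=\Lambda_0^{\,n}r_0+O(\varepsilon^{3\eta})\quad(0\le n\le\ell),\qquad \Lambda_0=e^{-2ik_l}(1-2g-imc_l^2). \tag{14}$$

### 4.2. Decay of the longitudinal reflection

We use the Azuma inequality in the following form, obtained by stopping at dyadic levels. Suppose that the increments of a martingale are bounded by predictable numbers $B_n\le C$. Then its values up to time $\ell$ are $O\big(\varepsilon^{-\eta}(\varepsilon+\sum B_n^2)^{1/2}\big)$ with overwhelming probability.

**(i) An invariant of flexural scattering.** Put $D=1-|s|^2$ and $I=|b|^2/D\le1$. At even $n$, the absorption guarantees $D\ge c_0\mu$. If $\hat c_l=0$, the shear divides both $|b|^2$ and $D$ by $|1+i\hat\xi d_t\hat c_t/2|^2$, and so leaves $I$ unchanged.

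Write the shear as $1+\hat\xi(\mathcal N_0+\mathcal N_1)$, where $\mathcal N_0$ is the part remaining at $\hat c_l=0$. Since $\mathcal N_0^2=0$, it factorizes as

$$(1+\hat\xi\mathcal N_0)(1+Y),\qquad Y=\hat\xi\mathcal N_1-\hat\xi^2\mathcal N_0\mathcal N_1 .$$

The matrix $Y$ is $O(\varepsilon^{3/2})$ and has no $tt$ block. Its conditional mean is $Y_0+O(\zeta\varepsilon^{5/2})$, where $Y_0=O(\varepsilon^{5/2})$ is a fixed block-off-diagonal matrix.

Two consecutive steps therefore equal a factor $1+B$ followed by a map preserving $I$, where

$$B=Y^{(1)}+G^{-1}Y^{(2)}G+O(\varepsilon^3),\qquad G=\operatorname{diag}(1,-1)+O(\varepsilon).$$

The matrix $G$ is determined by the first step. The two contributions of $Y_0$ cancel, so $\mathbb E_nB=O(\varepsilon^{3-\eta})$. The $tt$ block of $B$ is $O(\varepsilon^3)$.

The factor $1+B$ changes $b$ by $O(\varepsilon^{3/2})$ and $s$ by $O(\varepsilon^{3/2}|b|+\varepsilon^3)$. Thus $|b|^2$ and $D$ change by $O(\varepsilon^{3/2}D^{1/2})$, with conditional means $O(\varepsilon^{3-\eta})$. Using $\Delta I=(\Delta|b|^2-I\Delta D)/(D+\Delta D)$, we find

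$$(\Delta I)^2\lesssim\varepsilon^3/D,\qquad |\mathbb E_n\Delta I|\lesssim\varepsilon^{3-\eta}/D .$$

The subsequent absorption multiplies $I$ by at most $1-c_0\mu/D$. For $\tilde I=\varepsilon^{-\delta/2}I$, it follows that

$$\mathbb E_n\,e^{\tilde I_{n+2}}\le\exp\Big[\tilde I_n+\frac\mu D\,(C-c_0\tilde I_n)\Big]\le e^{\tilde I_n}+C' .$$

Hence $\mathbb E\,e^{\tilde I_n}\lesssim\ell$ at even $n\le\ell$. The next single step changes $I$ by $O(\varepsilon^{\delta/2})$. Markov's inequality now gives, with overwhelming probability,

$$\max_{n\le\ell}I_n\lesssim\varepsilon^{\delta/2-\eta}. \tag{15}$$

**(ii) Oscillatory sums.** Let $h$ be a monomial in the entries of $R$ and $\overline R$. Let $\Lambda_h$ be the factor by which the rotation multiplies it, and $\Delta h$ its change under one shear. For any fixed $|\Lambda_*|\le1$, summation by parts gives

$$(\Lambda_h-\Lambda_*)\sum_{i<n}\Lambda_*^{\,n-1-i}h_i=h_n-\Lambda_*^{\,n}h_0-\sum_{i<n}\Lambda_*^{\,n-1-i}\big[\Lambda_h\Delta h_i+O(\mu)\big]. \tag{16}$$

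In all cases $\Delta h=O(\varepsilon)$, with conditional mean $O(\varepsilon^2)$. The right-hand side is therefore $O(\varepsilon^{-1})$ with overwhelming probability.

For $h=1,r^2,b^2,sb^2$, Eq. (13) gives the smaller conditional mean $O(\varepsilon^3+\varepsilon^2|b|^2)$. Define

$$Z=\varepsilon^2\sum_{n<\ell}|b_n|^4,\qquad\text{so that}\qquad \varepsilon^2\sum_{n<\ell}|b_n|^2\lesssim\varepsilon^{-1/2}Z^{1/2}.$$

For these four monomials, the right-hand side of Eq. (16) is $O(\varepsilon^{-1/2-\eta}+\varepsilon^{-1/2}Z^{1/2})$.

**(iii) The converted amplitude.** The shear changes $b$ by $\tau d_td_l$. By Eq. (13),

$$\mathbb E_n\Delta|b|^2=-2\gamma D|b|^2+\text{oscillating terms}+O(\varepsilon^3+\zeta\varepsilon^2|b|^2).$$

The oscillating terms are of two kinds:

- $s|b|^2$, $s^2|b|^2$ and their conjugates have coefficients $O(\varepsilon^2)$ and $|\Lambda_h-1|\ge c_0\varepsilon$.
- The monomials linear in $b$ or $\bar b$ have coefficients $O(\varepsilon^{5/2})$ and $|\Lambda_h-1|\ge1$.

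By Eq. (16) with $\Lambda_*=1$, their total contribution is $O(1)$.

The martingale increments are $O(\varepsilon|b|^2+\varepsilon^{3/2})$, and the absorption only decreases $|b|^2$. Summing over $n$, we obtain $\varepsilon^2\sum D|b|^2\lesssim\varepsilon^{-\eta}(1+Z^{1/2})$. Since $|b|^4=I\,D|b|^2$, Eq. (15) gives $Z\lesssim\varepsilon^{\delta/2-2\eta}(1+Z^{1/2})$. Therefore

$$Z\lesssim\varepsilon^{8\eta}. \tag{17}$$

**(iv) The longitudinal amplitude.** The shear changes $r$ by $\tau d_l^2$, so

$$\mathbb E_n\Delta r=-\big[\tfrac i2m+\tfrac14\sigma^2c_t^2(1+s)\big]\big[c_l(1+r)+c_tb\big]^2+O\big(\zeta(\varepsilon^3+\varepsilon^2|b|^2)\big).$$

The coefficient of the monomial $r$ is $-2g-imc_l^2$, which produces $\Lambda_0$. Solve the linear recursion for $r$, and estimate the other monomials by Eq. (16) with $\Lambda_*=\Lambda_0$:

| Monomials | Order of coefficient | Order of $\lvert\Lambda_h-\Lambda_0\rvert$ | Contribution to $r_n$ |
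|---|---|---|---|
| $1,\ r^2$ | $\varepsilon^3$ | $\varepsilon^2$ | $O(\varepsilon^{1/2-\eta})$ |
| $b^2,\ sb^2$ | $\varepsilon^2$ | $\varepsilon$ | $O(\varepsilon^{1/2-\eta})$ |
| $s,\ sr,\ sr^2$ | $\varepsilon^3$ | $\varepsilon$ | $O(\varepsilon)$ |
| $b,\ rb,\ sb,\ srb$ | $\varepsilon^{5/2}$ | $1$ | $O(\varepsilon^{3/2})$ |

The error terms sum to $O(\zeta+\varepsilon^{-\eta}Z^{1/2})$. The martingale has increments $O(\varepsilon^2+\varepsilon|b|^2)$ and contributes $O(\varepsilon^{-\eta}(\varepsilon+Z)^{1/2})$. Together with Eq. (17), this proves Eq. (14).

### 4.3. Longitudinal weight of a mode

Take the solutions of the absorbing problem with $a(\ell)=(0,1)$, for $r_0=0$ and for $r_0=\frac12$. Let $A$ and $A'$ be their values of $a_l(0)$. Conservation of the bilinear form gives $AA'/2=r'_\ell-r_\ell$.

The difference of the two solutions has non-positive flux at $\ell$, and hence also at $0$. Thus $|A'-A|\le|A'|/2$. By Eq. (14),

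$$|A|^2\le3|r'_\ell-r_\ell|=\tfrac32e^{-2}+o(1)<\tfrac14 .$$

From now on we use only the solution with $r_0=0$. Its flux increases with $n$ and lies in $[0,1]$. Hence $|a(0)|\le1$, and $\mu\sum(|a_t|^2+|a_t^\#|^2)\le1$, where the sum runs over the absorbing sites. Since $a_l^\#=ba_t+ra_l$ with $r=o(1)$, the flux bound also gives $|a|+|a^\#|\lesssim\mu^{-1/2}$ everywhere.

Carry out this construction in each of the $N$ translates of the window $[-\ell,\ell]$, starting $E=(1,0,0)$ at $-\ell$ and $R$ at $0$. In the range (3) we have $2\ell<N$, so the springs within a window are independent. Do this for all $\varepsilon$ in a grid of spacing $N^{-7}\le\varepsilon^{20}$. A union bound shows that all the constructions succeed with probability $1-O(N^{-p})$.

Let $x(n)$ describe an eigenmode, and use the nearest grid value of $\varepsilon$. Within a window, $x(n+1)=T_nx(n)+O(\varepsilon^{20}X)$, where $X$ is the maximum of $|x|$ in that window.

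The form $\Omega$ is conserved by $T_n$, while the solution along $E$ grows exponentially. It follows that $\Omega(E,x)=O(\varepsilon^{19}X)$ on $[0,\ell]$. Consequently $\psi=\pi(x)$ obeys Eq. (10) there, with errors $O(\varepsilon^{19}X)$ per step. Moreover,

$$|\psi_t|\lesssim|x^T|+\varepsilon^{3/2}|x^L|,\qquad |\psi_l|=|x^L|\,[1+O(\varepsilon)]+O(|x^T|).$$

Apart from these errors, $a\cdot\bar\psi-a^\#\cdot\psi$ changes only at the absorbing sites. Each change is $O\big(\mu(|a_t|+|a_t^\#|)|\psi_t|\big)$. Comparing the values at $\ell$ and $0$, and using the Cauchy-Schwarz inequality, we find

$$(1-|r_\ell|)\,|\psi_l(\ell)|\le\tfrac12|\psi_l(0)|+|\psi_t(0)|+|\psi_t(\ell)|+C\Big(\mu\sum_{n=0}^{\ell}|\psi_t(n)|^2\Big)^{1/2}+C\varepsilon^{14}X .$$

Express this in terms of $x$, and take the Euclidean norm over the $N$ positions of the window. The terms containing $x^L$ on the right are absorbed by the left-hand side, leaving

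$$\|x^L\|^2\lesssim\mu\ell\,\|x^T\|^2\lesssim\varepsilon^{-\delta}\|x^T\|^2. \tag{18}$$

It remains to compare $x^T$ with $v=x_1$. The increments of $x_2x_3$, $x_1x_4$, $x_1x_2$ and $x_3x_4$ sum to zero around the ring. By Eq. (8), each of the sums

$$\sum\big[(1+\xi_n)x_3^2+x_2x_4\big],\quad \sum\big[x_1^2+x_2x_4\big],\quad \sum\big[x_2^2+(1+\xi_n)x_1x_3\big],\quad \sum\big[x_4^2+x_1x_3\big]$$

is therefore $O(\varepsilon^{1/2}\|x\|^2)=o(\|x^T\|^2)$. The difference of the first two controls $\|x_3\|$, and the other two then control $\|x_2\|$ and $\|x_4\|$. Thus $\|x^T\|\lesssim\|v\|\le1$. Equations (7) and (18) give $\|u\|^2\lesssim\varepsilon^{1-\delta}$, which proves Result 1.

The upper limit in Eq. (3) serves only to exclude rare windows. At fixed small $\omega$ and arbitrarily large $N$, the failing windows have expected density $O(\varepsilon^p)$. They add $C\sum_{\rm failing}|x(n)|^2$ to Eq. (18). At each site, the sum of $|x(n)|^2$ over the modes in $[\omega,2\omega]$ is $O(\varepsilon^{-6})$. The expected number of these modes violating Eq. (4) is therefore $O(N\omega^p)$ for every $p$.

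## 5. The final state in momentum space

Let $H_0$ be the dynamical matrix of the crystal with compliances $J$ and $J'$. For $((-1)^nu_n,v_n)\propto e^{ikn}$, Eq. (1) gives a $2\times2$ block with

$$H_{uu}=\frac{\sin^2k}{\beta^2J}+\frac{\cos^2(k/2)}{\beta^2J'},\qquad H_{vv}=\frac{4\sin^2(k/2)}{J'},\qquad |H_{uv}|=\frac{|\sin k|}{\beta J'} .$$

Its upper eigenvalue is bounded away from zero, and its lower eigenvalue is comparable with $\sin^2k\,\sin^2(k/2)$. Near $k=0$, the lower eigenvalue is $(k^4/J)[1+O(k^2)]$, and its eigenvector is transverse up to $O(k)$. At wavevector $\pi+k$ with $k$ small, it is $(k^2/\beta^2J)[1+O(k^2)]$, and its eigenvector is longitudinal up to $O(k)$.

Put $\Phi(H)=H/(H+\omega^2)-\frac12$. For either initial polarization, it follows that $\|\Phi(H_0)\mathbf w\|\lesssim\varepsilon$.

We compare $H$ with $H_0$ by matrix concentration, as is done for the Anderson model in Ref. [5]. Equation (1) says that $H=\mathsf B^{\mathsf T}\mathsf S^{-1}\mathsf B$. Here $\mathsf B$ is a non-random square matrix, and $\mathsf S$ is the diagonal matrix of compliances. Hence

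$$\Phi(H)+\tfrac12=\mathsf B^{\mathsf T}(\mathsf B\mathsf B^{\mathsf T}+\omega^2\mathsf S)^{-1}\mathsf B=\mathsf B^{\mathsf T}\mathsf G^{-1/2}(1+\mathsf Y)^{-1}\mathsf G^{-1/2}\mathsf B,$$

where $\mathsf G=\mathsf B\mathsf B^{\mathsf T}+\omega^2\,\mathbb E\mathsf S$ and $\mathsf Y=\omega^2\mathsf G^{-1/2}(\mathsf S-\mathbb E\mathsf S)\mathsf G^{-1/2}$. Note that $\|\mathsf G^{-1/2}\mathsf B\|\le1$. By translation symmetry, each diagonal element of $\omega^2\mathsf G^{-1}$ is at most

$$CN^{-1}\operatorname{Tr}\,\omega^2(H_0+\omega^2)^{-1}\lesssim\varepsilon .$$

Thus $\mathsf Y$ is a sum of independent centred rank-one matrices. Their squares are bounded by non-random matrices whose sum is at most $C\varepsilon\,\omega^2\mathsf G^{-1}\le C'\varepsilon$. The matrix Hoeffding inequality [13] then states that $\mathbb P(\|\mathsf Y\|\ge y)\le4N\exp(-y^2/8C'\varepsilon)$.

There are at most $2N$ initial frequencies. With probability $1-O(N^{-p})$, all of them therefore satisfy

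$$\|\Phi(H)-\Phi(H_0)\|^2\lesssim\varepsilon\ln N .$$

Applying this first to $\mathbf w$ and then to each $\mathbf e^j$, we obtain

$$\sum_j\alpha_j^2\,\Phi(\omega_j^2)^2\lesssim\varepsilon\ln N,\qquad \sum_j\alpha_j^2\,\|\Phi(H_0)\mathbf e^j\|^2\lesssim\varepsilon\ln N . \tag{19}$$

By Eq. (2), the longitudinal weight of the final state is $\sum_j\alpha_j^2\|u^j\|^2$. According to Eq. (19), the modes outside $[\omega/2,2\omega]$ carry a weight $O(\varepsilon\ln N)$. Result 1, with $\delta/2$ in place of $\delta$, applies to the remaining modes. This proves the first inequality in Eq. (5).

The second inequality is trivial for $\vartheta\le\varepsilon^{1/2}$. For larger $\vartheta$, consider a wavevector with $||k'|-\varepsilon|>\vartheta\varepsilon$. Both eigenvalues of the corresponding block of $\Phi(H_0)$ have modulus at least $c_0\vartheta$, unless $|k'|=\pi-O(\omega)$. In that case, the transverse polarization is within $O(\omega)$ of the upper eigenvector.

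The weight of $\mathbf e^j$ on all these transverse waves is therefore at most $C\vartheta^{-2}\|\Phi(H_0)\mathbf e^j\|^2+C\omega^2$. Equation (19) completes the proof of Eq. (5).

For the converse, let $\mathsf P$ project onto the longitudinal waves with frequencies in $[\omega/2,\omega]$. Their number is $n_l\ge c_0N\omega$. Each has $\langle\mathbf w,H\mathbf w\rangle\lesssim\omega^2$, so at least half of its weight lies in modes with $\omega_j\le C\omega$. Since $H\ge c_0H_0$, the number $n_0$ of these modes is $O(N\omega^{1/2})$. The average longitudinal weight is therefore

$$\frac1{n_l}\sum_j\|\mathsf P\mathbf e^j\|^2\|u^j\|^2\ \ge\ \frac1{n_l}\sum_{\omega_j\le C\omega}\|\mathsf P\mathbf e^j\|^4\ \ge\ \frac{n_l}{4n_0}\ \ge\ c_0\,\omega^{1/2}.$$

This proves Result 2.

## 6. Localization lengths

### 6.1. Growth rates

The matrices $T_n$ act on flags $\mathcal F_1\subset\mathcal F_2\subset\mathcal F_3$ of $\Omega$-isotropic subspaces of dimensions one, two and three. Restrict $\mathcal F_1$ to the closure of the set of lines reachable from the cone of Sec. 3.2. This defines a compact invariant set, which carries an ergodic stationary measure. Averages over that measure are denoted by $\langle\cdot\rangle$.

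In the moving flag, completed by $\mathcal F_2^\perp$ and $\mathcal F_1^\perp$, the transfer matrices are triangular. The Lyapunov spectrum therefore consists of the mean growth rates on $\mathcal F_1$, $\mathcal F_2/\mathcal F_1$ and $\mathcal F_3/\mathcal F_2$, together with their negatives. We call these rates $\lambda_1,\lambda_2,\lambda_3$; the calculation will show that they are positive and decreasing.

The first rate follows from the growth of $x_+$:

$$\lambda_1=k_e+\big\langle\mathbb E_n\ln[1+\xi f_+\Omega(f,E)]\big\rangle+O(\varepsilon^3)=\varepsilon+O(\varepsilon^2).$$

The others are determined by Eq. (10). The event on which Eq. (11) fails contributes $O(\varepsilon^p)$ to the averages below. If the rotation multiplies a function $h$ by $\Lambda_h$, stationarity gives

$$(\overline\Lambda_h-1)\langle h\rangle=\langle\mathbb E_n\Delta h\rangle . \tag{20}$$

Let $a$ span $\mathcal F_2/\mathcal F_1$, and let $\phi_t$ and $\phi_l$ be the phases of its components. The rate $\lambda_2$ can be computed in any norm. For $\varepsilon\le K\le1/\varepsilon$, normalize $a$ by

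$$p_K+q_K=1,\qquad p_K=|a_t|^2,\qquad q_K=K|a_l|^2,$$

and put $q=q_1$. The fraction $q_K$ increases with $K$. Then $\lambda_2=\langle\mathbb E_nL_K\rangle$, where

$$L_K=\tfrac12\ln\big[1+2\hat\xi WU+\hat\xi^2W^2(|\hat c_t|^2+K|\hat c_l|^2)\big],$$

$$W=\operatorname{Re}(\overline{\hat c}_ta_t+\overline{\hat c}_la_l),\qquad U=\operatorname{Im}(\overline{\hat c}_ta_t+K\overline{\hat c}_la_l).$$

Define the *one-channel value* of a quantity by setting $a=(e^{i\phi_t},0)$ and $\hat c_l=0$, while keeping $\hat\xi$ and $\hat c_t$. It does not depend on $K$.

Considering $|a_l|\le|a_t|$ and $|a_l|>|a_t|$ separately gives $\varepsilon^{1/2}|a_l|\lesssim\varepsilon+q$. Also $K\varepsilon^{1/2}|a_l|\le K\varepsilon+q_K$. The bounded quantities $a_t$, $\varepsilon^{-1/2}W$, $\varepsilon^{-1/2}U$ and $\varepsilon^{-1}(|\hat c_t|^2+K|\hat c_l|^2)$ therefore differ from their one-channel values by $O(w_K)$, where

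$$w_K=q+q_K+(1+K)\varepsilon .$$

Taylor's formula and Eq. (11) give

$$\mathbb E_nL_K=mWU+\sigma^2W^2\big[\tfrac12(c_t^2+Kc_l^2)-U^2\big]+\mathcal R, \tag{21}$$

where $\hat c$ has been replaced by $c$ in $W$ and $U$.

The remainder $\mathcal R$ is $O(\zeta\varepsilon^2)$. It consists of the cubic Taylor remainder, which is Lipschitz in the quantities above with constant $O(\varepsilon^3)$, and of the lower-order monomials multiplied by the errors in Eq. (11). Hence $\mathcal R=\mathcal R_0+O(\zeta\varepsilon^2w_K)$, where $\mathcal R_0$ is its one-channel value.

The polynomial in Eq. (21) contains four types of terms.

(i) The terms odd in $a_l$ are $O(\varepsilon^2)$ times monomials in $a_t$, $K^{1/2}a_l$ and their conjugates. These monomials have $\Lambda_h\simeq-1$ and $\mathbb E_n\Delta h=O(\varepsilon^2)$. By Eq. (20), they contribute $O(\varepsilon^4)$.

(ii) The even terms with an explicit factor $K$ are $O(K\varepsilon^3+\varepsilon^3q_K)$.

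(iii) The other terms containing $a_l$ add up to

$$\frac{2g}{K}\,q_K^2\cos^2\phi_l+2g\,(\operatorname{Re}a_l)^2\operatorname{Re}(a_t^2).$$

The second part is $O(\varepsilon^2)$ times monomials in $a_t$, $\varepsilon^{1/2}a_l$ and their conjugates. These have $|\Lambda_h-1|\ge c_0\varepsilon$ and $\mathbb E_n\Delta h=O(\varepsilon^2w_K)$. The second part thus contributes $O(\varepsilon^3\langle w_K\rangle)$.

(iv) The purely flexural terms equal $\gamma(1-q_K^2)$ plus $O(\varepsilon^2)$ times monomials with phases $e^{\pm2i\phi_t}$ or $e^{\pm4i\phi_t}$. For these monomials, $\mathbb E_n\Delta h$ equals its one-channel value, which is $O(\varepsilon^2)$, up to $O(\varepsilon^2w_K)$. By Eq. (20), they contribute $\gamma'+O(\varepsilon^3\langle w_K\rangle)$. The number $\gamma'=O(\varepsilon^3)$ involves only one-channel values.

Put $\lambda_*=\gamma+\gamma'+\langle\mathcal R_0\rangle=\gamma+O(\zeta\varepsilon^2)$. This number is independent of $K$, and

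$$\lambda_2=\lambda_*-\gamma\langle q_K^2\rangle+\frac{2g}{K}\langle q_K^2\cos^2\phi_l\rangle+O\big(K\varepsilon^3+\zeta\varepsilon^2\langle w_K\rangle\big). \tag{22}$$

We next show that the same $\lambda_*$ occurs in $\lambda_2+\lambda_3$. The plane $\mathcal F_3/\mathcal F_1$ is Lagrangian. It therefore has the form $\bar a=Ra$, with $R$ symmetric and unitary, and $R$ evolves by Eq. (12). Areas in such a plane are moduli of complex determinants, so

$$\lambda_2+\lambda_3=\big\langle\mathbb E_n\ln|1+i\hat\xi\,d^{\,\mathsf T}\hat c/2|\big\rangle .$$

The analogue of the polynomial in Eq. (21) is

$$\operatorname{Re}\big(\tfrac i2m\,\Xi+\tfrac18\sigma^2\Xi^2\big),\qquad \Xi=c_t^2(1+s)+2c_tc_l\,b+c_l^2(1+r).$$

The vector $a$ lies in the plane, which gives $|b|^2\lesssim q$ and $s=e^{-2i\phi_t}+O(q)$. At $s=e^{-2i\phi_t}$ and $\hat c_l=0$, both the logarithmic increment and the motion of $s$ coincide exactly with those of the one-channel problem. The deviations of $\varepsilon^{-1}d^{\,\mathsf T}\hat c$ and $\varepsilon^{-1/2}d_t$ from these values are $O(w_1)$. Thus the remainder and the purely flexural terms give $\lambda_*+O(\zeta\varepsilon^2\langle w_1\rangle)$.

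The rest of the constant term is $g+O(\varepsilon^4)$. By Eq. (20), the terms odd in $b$ contribute $O(\varepsilon^4)$. So do the terms $s$, $sr$ and $b^2$ with coefficients $O(\varepsilon^3)$. Finally, $\mathbb E_n\Delta r=O(\varepsilon^3+\varepsilon^2|b|^2)$ gives $\langle r\rangle=O(\langle w_1\rangle)$. We conclude that

$$\lambda_2+\lambda_3=\lambda_*+g+O\big(\zeta\varepsilon^2\langle w_1\rangle\big). \tag{23}$$

### 6.2. Weight of the longitudinal channel

The unknown $\lambda_*$ cancels between Eqs. (22) and (23). It remains to bound the averages of $q_K$, which we do by comparing Eq. (22) at different values of $K$.

Let $\varepsilon^{1/2}\le K\le1$. Subtracting Eq. (22) at $K$ from the same equation at $\varepsilon$ gives

$$\langle q_K^2-q_\varepsilon^2\rangle+\langle q_\varepsilon^2\cos^2\phi_l\rangle\lesssim\mathcal E_K,\qquad \mathcal E_K=K\varepsilon+\zeta\varepsilon+\zeta\langle q\rangle+\frac\varepsilon K\langle q_K^2\rangle .$$

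Both terms on the left are non-negative. In addition,

$$1-\frac{q_\varepsilon}{q_K}=\frac{(1-\varepsilon/K)\,p_K}{p_K+\varepsilon q_K/K}\ge\frac{p_K}{2}.$$

Hence $\langle q_K^2\cos^2\phi_l\rangle$ and $\langle p_Kq_K^2\rangle$ are both $O(\mathcal E_K)$.

Now apply Eq. (20) to $h=q_K^2e^{2i\phi_l}$, for which $|\Lambda_h-1|\ge c_0\varepsilon^2$. Put $S=p_K+\varepsilon q_K/K$, so that $W^2+U^2\lesssim\varepsilon S$. The shear adds $\hat\xi\,O\big((K\varepsilon^3S)^{1/2}\big)$ to $K^{1/2}a_l$. Renormalization multiplies it by $e^{-L_K}=1+\hat\xi\,O(\varepsilon S)+O(\varepsilon^2S)$. In both expressions, the coefficient of $\hat\xi$ is fixed before the step. Therefore

$$|\mathbb E_n\Delta h|\lesssim\varepsilon^2Sq_K^2+K\varepsilon^3,$$

and $\langle q_K^2\cos2\phi_l\rangle=O(\mathcal E_K)$. Using $1=2\cos^2\phi_l-\cos2\phi_l$, and absorbing the last term of $\mathcal E_K$, we obtain

$$\langle q_K^2\rangle\lesssim K\varepsilon+\zeta\varepsilon+\zeta\langle q\rangle\qquad(\varepsilon^{1/2}\le K\le1). \tag{24}$$

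Three choices of $K$ complete the argument.

(i) For $K=1$, Eq. (24) and $\langle q\rangle\le\langle q^2\rangle^{1/2}$ give $\langle q^2\rangle\lesssim\zeta^2$.

(ii) For $K=\varepsilon^{-2/3}$, compare Eq. (22) with the same equation at $K=1$. This gives $\langle q_K^2\rangle\lesssim\zeta^2+K\varepsilon+\zeta\langle q_K^2\rangle^{1/2}$, and so $\langle q_K^2\rangle\lesssim\varepsilon^{1/3}$. Either $q\le1/K$ or $q_K\ge1/2$, so that $q\le1/K+2qq_K$. The Cauchy-Schwarz inequality then gives $\langle q\rangle\lesssim\varepsilon^{2/3-\eta}$.

(iii) For $K=\varepsilon^{1/2}$, Eq. (24) now gives $\langle q_K^2\rangle\lesssim\varepsilon^{7/6-2\eta}$.

With this last choice, Eqs. (22) and (23) yield

$$\lambda_2=\gamma+O(\varepsilon^{5/2-\eta}),\qquad \lambda_3=g+O(\varepsilon^{19/6-2\eta}).$$

Since $1/6-2\eta>1/7$, Eq. (9) gives Result 3.

## 7. Scattering mechanism

The results have a simple physical interpretation. It is heuristic and has not been used in the proofs.

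A longitudinal wave travels a distance $1/g\propto\omega^{-3/2}$ before it is converted, whereas flexural waves localize within $1/\gamma\propto\omega^{-1}$. The longitudinal wave therefore meets a set of localized flexural resonators. Their density per atom and per unit frequency is $n_t\propto\omega^{-1/2}$. Their radiative half-widths $\Gamma$ give the coherent wave an attenuation $g=\pi n_t\overline\Gamma$, so that $\overline\Gamma\propto\omega^2$.

A resonator detuned by $\Delta$ transmits a fraction $\Delta^2/(\Delta^2+\Gamma^2)$ of the flux. Adding the logarithms of the transmitted amplitudes gives

$$\frac{n_t}{2}\int\overline{\ln(1+\Gamma^2/\Delta^2)}\,d\Delta=\pi n_t\overline\Gamma=g,$$

in agreement with $\lambda_3$ in Eq. (6). The energy spends a time of order $\omega^{-2}$ in each resonator, and a time of order $\omega^{-3/2}$ in flight between resonators. The ratio of these times is the longitudinal weight $\omega^{1/2}$ of Results 1 and 2.

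The frequency matching observed in Ref. [1] thus becomes exact for long waves in the zig-zag chain, but the four channels become very unequal. The weights of $\{l\to t\}$ and $\{t\to t\}$ tend to one, while those of $\{l\to l\}$ and $\{t\to l\}$ tend to zero. This imbalance comes from the quadratic flexural branch. A three-dimensional glass has no such branch, and the present results do not apply to it.

## References

1. Taraskin S.N. and Elliott S.R., *Scattering of plane-wave atomic vibrations in disordered structures*, arXiv:cond-mat/9907238 (1999).
2. Weaver R.L., J. Acoust. Soc. Am. **71**, 1608 (1982).
3. Ryzhik L., Papanicolaou G., and Keller J.B., Wave Motion **24**, 327 (1996).
4. Lukkarinen J. and Spohn H., Arch. Ration. Mech. Anal. **183**, 93 (2007).
5. Black A., Drogin R., and Hernández F., *Self-consistent equations and quantum diffusion for the Anderson model*, arXiv:2506.06468 (2025).
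6. Matsuda H. and Ishii K., Prog. Theor. Phys. Suppl. **45**, 56 (1970); O'Connor A.J., Commun. Math. Phys. **45**, 63 (1975).
7. Glavin B.A., Phys. Rev. Lett. **86**, 4318 (2001); arXiv:cond-mat/0010332.
8. Santamore D.H. and Cross M.C., Phys. Rev. B **66**, 144302 (2002); arXiv:cond-mat/0204450.
9. Pierre C., Castanier M.P., and Chen W.J., Appl. Mech. Rev. **49**, 65 (1996).
10. Xie H.-Y., Kravtsov V.E., and Müller M., Phys. Rev. B **86**, 014205 (2012); arXiv:1205.3278.
11. Schulz-Baldes H., Geom. Funct. Anal. **14**, 1089 (2004); Römer R.A. and Schulz-Baldes H., Europhys. Lett. **68**, 247 (2004).
12. Pastur L. and Figotin A., *Spectra of Random and Almost-Periodic Operators* (Springer, Berlin, 1992).
13. Tropp J.A., Found. Comput. Math. **12**, 389 (2012), Theorem 1.3.
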